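\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\UN}{\mathrm{UN}}
\newcommand{\MAX}{\mathrm{MAX}}

\title{Prophet Secretary: Knowing the order beats random order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet secretary problem, independent values with known distributions arrive in uniformly random order, and a gambler who may keep only one of them competes with their expected maximum. Bubna and Chiplunkar distinguished two versions: the order is either announced in advance or discovered as it unfolds. They proved that choosing the order gives a better worst-case ratio than either version. Whether the two versions differ from each other has remained unknown.

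We prove that they do: announcing the random order strictly increases the optimal competitive ratio. The proof does not estimate either ratio. It shows that worst-case instances exist in a compactified space, and then rules out a worst-case instance on which the announcement is worthless.

We also characterize the power of order selection in auctions with many goods. For every class of valuations closed under direct sums, choosing the order, even adaptively, has exactly the same optimal ratio as an announced random order. For additive buyers, order selection therefore lies strictly between random order and the IID setting.
\end{abstract}

\section{Introduction}

A gambler inspects independent nonnegative random variables one at a time. She knows their distributions and may accept one value, at the moment she sees it. Her competitive ratio is her expected reward divided by the expected maximum. For an adversarial order the best guarantee is $1/2$ \cite{KS}. Threshold rules for this problem correspond to posted price mechanisms \cite{HKS,CHMS}, so the effect of the arrival order on the guarantee is also a question about how to sell.

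Four more favorable settings have been studied. We list them from the hardest to the easiest.
\begin{itemize}
\item \textbf{Order-Unaware Prophet Secretary:} The order is uniformly random, and the identity of an item is revealed when it arrives \cite{EHLM}. Call the optimal ratio $\Gamma_U$. Correa, Saona and Ziliotto \cite{CSZ} proved $\Gamma_U\ge0.669$, and Chen, Huang, Li and Tang \cite{CHLT} improved this to $0.688$. Giambartolomei, Mallmann-Trenn and Saona \cite{GMS} proved $\Gamma_U\le0.7235$.
\item \textbf{Order-Aware Prophet Secretary:} The order is uniformly random and is announced at the start. Call the optimal ratio $\Gamma_A$. Bubna and Chiplunkar \cite{BC} singled out this version and proved $\Gamma_A\le0.7254$. The only lower bounds we know of are those inherited from $\Gamma_U$.
\item \textbf{Order Selection Setting:} The gambler picks the order. The guarantee $0.7251$ of Peng and Tang \cite{PT} was raised to $0.7258$ in \cite{BC}, which separated this setting from both previous ones. It has recently been raised to $0.745$ \cite{PT2}.
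\item \textbf{IID Setting:} The distributions are identical. The optimal ratio is approximately $0.7454$ \cite{HK,CFHOV}.
\end{itemize}

Choosing the order gives a seller two advantages: she controls the order, and she knows it. Does knowledge alone improve her worst-case guarantee? And when several goods are sold to the same sequence of buyers, how much does control add to knowledge?

\subsection{Our Results and Techniques}

Our main result answers the first question.

\begin{theorem}\label{thm:main}
$\Gamma_U<\Gamma_A$.
\end{theorem}

Knowing the order obviously helps on some instances. The difficulty is that it is worthless on others, including IID instances and the hard instance of \cite{CSZ}. The known numerical bounds do not decide the matter either. Separating the ratios in the manner of \cite{BC} would require an order-aware algorithm with ratio above $0.7235$, within $0.002$ of the known hardness bound.

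We study the worst case directly. First we enlarge the space of instances so that the infimum defining $\Gamma_A$ is attained. If $\Gamma_A=\Gamma_U$, a minimizer would be worst-case for both gamblers, and both would make the same decisions on it. Optimality for the unaware gambler forces the rare, very large values to arrive as a Poisson stream. Agreement between the gamblers then leaves only one item of non-negligible size, and that item must carry the highest finite value. A perturbation shows that such an instance is not worst-case.

The gap we obtain is not explicit, since the proof uses compactness. We do not determine $\Gamma_U$ or $\Gamma_A$.

For the second question, consider buyers with independent valuations over a set of goods. Each buyer is irrevocably given a bundle of unsold goods on arrival, and the benchmark is the expected optimal welfare. A \emph{direct sum} of valuations on disjoint sets of goods adds their values. The additive, gross substitutes, submodular, XOS and subadditive classes are all closed under direct sums.

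\begin{theorem}\label{thm:multi}
Let $\mathcal C$ be a class of monotone valuations that contains the zero valuations and is closed under direct sums. The optimal ratio for $\mathcal C$ under order selection, adaptive or not, equals its optimal ratio under an announced uniformly random order. For additive buyers the optimal ratio is $\Gamma_A$ under order selection and $\Gamma_U$ under an unannounced random order.
\end{theorem}

Together, the theorems show that order selection beats random order for additive buyers, and that the entire worst-case advantage comes from knowing the order. The single-good guarantee of $0.745$ \cite{PT2} does not extend to additive buyers: their ratio is at most $0.7254$, while IID additive buyers admit $0.7454$, good by good.

\subsection{Related Work}

\noindent\textbf{Knowing the Order:} Ezra, Feldman, Gravin and Tang \cite{EFGT} and Chen, Sun and Tang \cite{CST} compare unaware and aware gamblers on the same instance and the same adversarial order. Such instance-wise gaps do not separate two worst-case ratios against the prophet.

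\noindent\textbf{Extremal Instances:} Spreading probability mass to make an instance harder goes back to Hill and Kertz \cite{HK81}. The Poisson model appears in Allaart \cite{All}, and the division into large and small items in Liu et al.\ \cite{Liu}. Our dividends are the limit of the rare, very large values used in \cite{CSZ,BC,GMS}. Jin and Lu \cite{JL} analyze first price auctions by successively restricting the form of a worst-case instance, and our plan is similar in spirit.

\noindent\textbf{Combinatorial Auctions:} For XOS buyers, random order gives $1-1/e$ \cite{EHKS}. This is optimal even for IID buyers \cite{EH}, so order selection does not improve the worst-case ratio for that class.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} defines the enlarged space of instances, and Section~\ref{sec:limits} shows that it contains a worst case. Section~\ref{sec:sep} proves Theorem~\ref{thm:main}, with one calculation deferred to Appendix~\ref{app:one}. Section~\ref{sec:multi} proves Theorem~\ref{thm:multi} and can be read on its own.

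\section{Preliminaries: Limit Instances}\label{sec:prelim}

An \emph{ordinary instance} is a finite family of independent nonnegative values with finite means. We generate its random order by giving the items independent uniform arrival times in $[0,1]$. The times carry no useful information beyond the order.

\begin{definition}
A \emph{limit instance} $I$ has the following independent components.
\begin{itemize}
\item Countably many \emph{items} $k\ge1$. Item $k$ has a value $X_k\ge0$, a uniform arrival time $t_k$, and a fixed \emph{dividend} $w_k\ge0$.
\item A \emph{stream}, indexed by $0$. This is a Poisson process in which values above $y$ arrive at rate $\Lambda(y)$, together with a dividend rate $w_0\ge0$.
\end{itemize}
Define
\[
G_k(x)=w_k+\E(X_k-x)^+,\qquad G_0(x)=w_0+\int_x^\infty\Lambda(y)\,dy .
\]
We require $H(x):=\sum_{k\ge0}G_k(x)<\infty$ for every $x>0$.
\end{definition}

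Every nonnegative, convex, nonincreasing function on $(0,\infty)$ is the $G_0$ of a stream. If it is also $1$-Lipschitz, it is the $G_k$ of an item.

Let $\tau$ be the time at which the gambler accepts a value, with $\tau=1$ if she accepts none. She earns the accepted value plus $w_0\tau+\sum_{k:t_k\le\tau}w_k$. The \emph{aware} gambler knows every $t_k$ in advance, and the \emph{unaware} gambler learns $t_k$ at time $t_k$. Neither knows the stream in advance. Their optimal expected rewards are $\AW(I)\ge\UN(I)$. The prophet earns every dividend and the largest value:
\[
\MAX(I)=\sum_{k\ge0}w_k+\int_0^\infty(1-F(y))\,dy,\qquad F(y)=e^{-\Lambda(y)}\prod_k\P[X_k\le y].
\]
Ordinary instances are those with finitely many items, no stream and no dividends.

\subsection{Thresholds}

For either gambler, let $x_t$ be the optimal expected reward from what arrives strictly after time $t$, given her knowledge of the item arrival times. We call $x_t$ her \emph{threshold}. Sometimes we add a \emph{floor} $\eta$, paid if nothing is accepted. A floor changes every $x_t$ by at most $\eta$ and ensures $x_t\ge\eta$.

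The Bellman equation says that
\begin{equation}\label{eq:bellman}
x_t+\sum_{k:t_k\le t}G_k(x_{t_k})+\int_0^tG_0(x_s)\,ds
\end{equation}
is a martingale, with $x_1$ equal to the floor. With finitely many items and a positive floor, this is standard dynamic programming. The general case follows by letting the number of items grow and then letting the floor decrease to zero, using dominated and monotone convergence respectively.

Without a floor, $x_t$ decreases to zero and is at least $w_0(1-t)$. The unaware threshold has the form $x(t,R)$, where $R$ is the set of items yet to arrive. It is the value of the instance with items $R$ and with $G_0$ scaled by $1-t$. Hence it is nonincreasing in $t$ and nondecreasing in $R$.

\begin{lemma}\label{lem:verify}
Let $x$ be a gambler's threshold process in $I$. Let $J$ be an instance with the same floor and with functions $G_k^J$. Couple the arrival times of common items, and put $G_k=0$ for items absent from $I$. Define
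\[
D_t=\sum_{k:t_k\le t}(G_k^J-G_k)(x_{t_k})+\int_0^t(G_0^J-G_0)(x_s)\,ds .
\]
Any rule for that gambler in $J$ earns at most $\E[x_0+D_\tau]$. Equality holds if and only if, almost surely, it accepts inspected values above $x_t$ and rejects inspected values below $x_t$.
\end{lemma}

\begin{proof}
The accepted value, or the floor if there is none, is at most $x_\tau$ plus the sum of $(X-x_t)^+$ over inspected values $X$. Equality holds exactly under the stated condition. Add the dividends and take expectations. Each value is independent of the past, so the reward is at most
\[
\E\Big[x_\tau+\sum_{t_k\le\tau}G_k^J(x_{t_k})+\int_0^\tau G_0^J(x_s)\,ds\Big].
\]
Now apply optional stopping to \eqref{eq:bellman}.
\end{proof}

In particular, the rule that accepts the first value strictly above $x_t$ is optimal in $I$. We call it the \emph{threshold rule}.

\subsection{The Aware Value as a Composition}

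Suppose $w_0>0$. Let $\psi(x)=\int_0^xdy/G_0(y)$ and $\varphi=\psi^{-1}$, so that $\varphi'=G_0(\varphi)\ge w_0$. The stream alone is worth $\varphi(u)$ when time $u$ remains. The aware threshold is computed backwards from time $1$. Between items it follows this differential equation, and at item $k$ it is mapped by $T_k(x)=x+G_k(x)$.

\section{A Worst-Case Instance Exists}\label{sec:limits}

Pad every instance with zero items, so that items are indexed by all positive integers. We say that ordinary instances $I_n$ \emph{converge} to $I$ if
\begin{enumerate}
\item[(i)] $G_k^{(n)}\to G_k$ pointwise for each $k\ge1$;
\item[(ii)] $H^{(n)}\to H$ pointwise on $(0,\infty)$;
\item[(iii)] $\lim_{K\to\infty}\limsup_n\sup_{k>K}G_k^{(n)}(0)=0$.
\end{enumerate}
By convexity, the convergence in (i) and (ii) is locally uniform on $(0,\infty)$, and the derivatives converge almost everywhere.

\begin{lemma}\label{lem:cont}
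If $I_n\to I$, then $\AW$, $\UN$ and $\MAX$ converge to their values at $I$.
\end{lemma}

\begin{proof}
Add a floor $\eta>0$. Let $I^K$ consist of the first $K$ items of $I$ and a stream with function $G_0+\sum_{k>K}G_k$. Its thresholds lie in a compact interval $[\eta,C]$. Apply Lemma~\ref{lem:verify} with reference instance $I^K$ and with $J=I_n$. The values of the two instances differ by at most $\E\sup_t|D_t|$.

By (i) and (ii), $D_t$ is uniformly within $o(1)$ of
\[
\sum_{k>K}\Big(G_k^J(x_{t_k})\mathbf 1[t_k\le t]-\int_0^tG_k^J(x_s)\,ds\Big).
\]
Conditional on the path $x$, the summands are independent and centered. Symmetrization and Doob's inequality bound the expected supremum of their sum by $4(\sum_{k>K}G_k^J(\eta)^2)^{1/2}$. By (ii) and (iii), this tends to zero as $n\to\infty$ and then $K\to\infty$. The same estimate applies to $J=I$. Letting $\eta\to0$ proves the claim for $\AW$ and $\UN$.

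For almost every $y>0$, each $\P[X_k^{(n)}>y]$ converges, and their sum converges to $\Lambda(y)+\sum_k\P[X_k>y]$. By (iii) and Markov's inequality, the terms with large index are uniformly small. Therefore $F^{(n)}(y)\to F(y)$, and $\int_0^C(1-F^{(n)})$ converges for each $C$. For $y\ge C$, the sum of the tail probabilities is at most $2H^{(n)}(C/2)/C$. Thus $\int_C^\infty(1-F^{(n)})=(1-O(1/C))H^{(n)}(C)$. Since $H(C)\to\sum_kw_k$ as $C\to\infty$, the claim for $\MAX$ follows.
\end{proof}

\begin{lemma}\label{lem:exist}
Every limit instance satisfies $\UN\ge\Gamma_U\MAX$. If it has no items, then $\UN\ge0.745\,\MAX$. Some limit instance satisfies $\AW=\Gamma_A\MAX>0$.
\end{lemma}

\begin{proof}
Every limit instance is a limit of ordinary ones. Keep its first $n$ items, and replace the stream by $n^2$ IID items, each with tail $\min(\Lambda(y),n)/n^2$ and dividend $w_0/n^2$. Then remove each dividend $w$ by changing its item's value to $w/\delta$ with a sufficiently small probability $\delta$. Lemma~\ref{lem:cont} gives the first claim. Together with the IID guarantee of \cite{CFHOV}, it also gives the second.

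For the third claim, take ordinary instances with $\MAX(I_n)=1$ and $\AW(I_n)\to\Gamma_A$. Pass to a subsequence along which $H^{(n)}(x)$ converges in $[0,\infty]$ at every positive rational $x$. For $y\ge2$ we have $1-F^{(n)}(y)\le1/2$, so $\sum_k\P[X_k^{(n)}>y]\le2(1-F^{(n)}(y))$. Hence $H^{(n)}(2)\le2$. Let $y_0\le2$ be the infimum of the points where the limit is finite.

Suppose $y_0>0$, and choose rationals $0<a<y_0<c$. Then $\sum_k\P[X_k^{(n)}>a]\to\infty$. With floor $c$, the aware gambler could earn at least $c+\Gamma_A(1-c)$, by playing on the values $(X_k-c)^+$. Discarding the items that arrive after time $1-\delta$ costs at most $\delta H^{(n)}(c)$. With probability tending to one, the discarded items contain a value above $a$, which she can take in place of the floor. Consequently,
\[
\Gamma_A\ge a+\Gamma_A(1-c)-\delta\lim_nH^{(n)}(c).
\]
Letting $\delta\to0$ and then $a,c\to y_0$ contradicts $\Gamma_A<1$. Thus $y_0=0$, and $H^{(n)}$ converges to a finite function $H$ on $(0,\infty)$.

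Sort the items of each $I_n$ by decreasing mean. At most $H^{(n)}(\eta)/\eta$ items have mean above $2\eta$, so (iii) holds. The functions $G_k^{(n)}$ are bounded and $1$-Lipschitz, so a diagonal subsequence satisfies (i). Finally,
\[
G_0:=H-\sum_{k\ge1}G_k=\lim_K\lim_n\sum_{k>K}G_k^{(n)}
\]
is nonnegative, convex and nonincreasing. These functions define a limit instance, and Lemma~\ref{lem:cont} finishes the proof.
\end{proof}

\section{The Separation}\label{sec:sep}

From now on $\Gamma=\Gamma_U$. We use only the bounds $2/3\le\Gamma\le0.7235$ from \cite{CSZ,GMS}. Every limit instance has $\AW\ge\UN\ge\Gamma\MAX$. Call an instance \emph{tight} if $\AW=\Gamma\MAX>0$. By Lemma~\ref{lem:exist}, it suffices to prove that no tight instance exists.

\subsection{Consequences of Being a Worst Case}

\begin{lemma}\label{lem:reach}
If a gambler's optimal reward in $I$ equals $\Gamma\MAX(I)$, her threshold rule accepts nothing with probability at least $1-\Gamma$.
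\end{lemma}

\begin{proof}
Replace every value $X$ by $(X-\varepsilon)^+$. This lowers $\MAX$ by at most $\varepsilon$. Let $P_\varepsilon$ be the acceptance probability of the new threshold rule. Running that rule in $I$ earns an additional $\varepsilon$ whenever it accepts. Hence
\[
\Gamma\MAX(I)\ge\Gamma(\MAX(I)-\varepsilon)+\varepsilon P_\varepsilon ,
\]
so $P_\varepsilon\le\Gamma$. The new thresholds are at most the old ones. The new rule therefore accepts something whenever a value above $x_t+\varepsilon$ occurs in $I$. Let $\varepsilon\downarrow0$.
\end{proof}

Write $\theta_0=\UN(I)$ and, for $k\ge1$, $\theta_k=\UN(I\setminus k)$. Every unaware threshold faced by component $k$ is at most $\theta_k$.

\begin{lemma}\label{lem:normal}
If a tight instance exists, then one exists in which $w_0>0$, every item has positive mean and no dividend, and the values of each component $k\ge0$ are at most $\theta_k$.
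\end{lemma}

\begin{proof}
Delete the items whose value is identically zero, and add their dividends to $w_0$. An aware rule for the new instance earns the same in the old one, because an independent uniform time precedes $\tau$ with probability $\E\tau$. So the new instance $I$ is still tight. We show that it has the remaining properties. Note that every $\theta_k$ is positive, since otherwise $I$ is a single item and has ratio one. Also $\theta_k\ge\theta_0-G_k(0)$, which tends to $\theta_0$ as $k\to\infty$.

Form $I^c$ by capping the values of each component $k$ at $\theta_k$ and setting its dividend to $G_k(\theta_k)$. This leaves $G_k$ unchanged on $(0,\theta_k]$, so $\UN(I^c)=\UN(I)$ by Lemma~\ref{lem:verify}. A maximum is at most the maximum of the capped values plus the sum of the excesses. Thus $\MAX(I^c)\ge\MAX(I)$. The inequality is strict if the stream has values above $\theta_0$, because two of them then occur with positive probability.

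Form $I'$ from $I^c$ by moving all item dividends to the stream. This does not change $\MAX$. Let $\tau$ be the stopping time of the unaware threshold rule of $I'$, and run this rule in $I^c$.

For an item $k$, let $\tau^k$ be the stopping time of a hypothetical run in which $k$ never arrives and always remains in $R$. It is independent of $t_k$, and the two runs agree before $t_k$. After $t_k$ the actual run has lower thresholds, so $\tau\le\tau^k$. Therefore
\begin{equation}\label{eq:div}
\P[t_k\le\tau]=\P[t_k\le\tau^k]=\E\tau^k\ge\E\tau ,
\end{equation}
with strict inequality if $k$ is accepted with positive probability. The left side is the fraction of item $k$'s dividend collected in $I^c$. The right side is the fraction collected in $I'$. It follows that
\[
\Gamma\MAX(I)\le\Gamma\MAX(I')\le\UN(I')\le\UN(I^c)=\Gamma\MAX(I).
\]
Equality holds throughout, so the stream of $I$ has no values above $\theta_0$.

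By Lemma~\ref{lem:reach}, the rule of $I'$ accepts nothing with positive probability. The same is then true of each hypothetical run. Thresholds tend to zero, so item $k$ is accepted with positive probability when it arrives late. Thus \eqref{eq:div} is strict, which forces $G_k(\theta_k)=0$ for every item $k$.

Finally, if $w_0=0$, there are no dividends and all values are at most $\theta_0$. This would give $\MAX(I)\le\UN(I)$, which is false.
\end{proof}

Fix a tight instance as in Lemma~\ref{lem:normal}, and let $v^*$ be the supremum of its possible values. It has at least one item, by Lemma~\ref{lem:exist}.

No item equals $v^*$ almost surely. Otherwise, after scaling $w_0$ to $1$, we would have $\MAX=1+v^*$. Using only that item and the dividends, the gambler would earn
\[
1+\int_0^1(v^*-r)^+dr\ge(\sqrt3-1)(1+v^*),
\]
and $\sqrt3-1>\Gamma$. This is the calculation behind the hard instance of \cite{CSZ}.

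\subsection{When Knowing the Order Helps}

\begin{lemma}\label{lem:confuse}
Suppose $w_0>0$. Let $K$ be a finite set of items and let $i\notin K$ be a component. Let $Y$ be an interval of values to which $i$ gives positive mass, and let $E$ be an open interval of times with $\sup E<1$. Suppose there are two positive-measure sets of arrival times for $K$, both lying after $E$, with the following property. When $i$ arrives during $E$, the aware threshold is strictly below $Y$ for the first set and strictly above $Y$ for the second. Then $\AW>\UN$.
\end{lemma}

\begin{proof}
Condition on no item of $K$ arriving by the end of $E$. With positive probability, component $i$ presents a value in $Y$ during $E$, and no earlier value exceeds $w_0(1-\sup E)$. The unaware threshold rule then inspects the value in $Y$. Its decision is independent of the later arrival times of $K$. It therefore disagrees with the aware threshold with positive probability. By Lemma~\ref{lem:verify}, this rule is not optimal for the aware gambler.
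\end{proof}

\begin{lemma}\label{lem:single}
The tight instance has exactly one item, and the values of its stream are bounded by some $v<v^*$.
\end{lemma}

\begin{proof}
Suppose not. Then there is an item $j$ such that the components other than $j$ have values arbitrarily close to $v^*$. We will verify the hypotheses of Lemma~\ref{lem:confuse}, contradicting $\AW=\UN$.

Put $\sigma=\psi(\E X_j)>0$. If $\varphi(1)>v^*-w_0\sigma$, choose $u\in(0,1)$ with $v^*-w_0\sigma<\varphi(u)<v^*$. Otherwise put $u=1$. In both cases $y:=\varphi(u)$ lies in $(0,v^*)$.

For $z\in[y,v^*]$, convexity and $G_k(v^*)=0$ give
\[
v^*-T_k(z)\ge c_k(v^*-z),\qquad c_k=1-\frac{G_k(y)}{v^*-y}.
\]
Each $c_k$ is positive because no item is identically $v^*$, and $\sum_k(1-c_k)<\infty$. So any composition of distinct maps $T_k$ sends $y$ to at most
\[
y':=v^*-(v^*-y)\prod_kc_k<v^* .
\]
Choose a component $i\ne j$ and a point $b>y'$ in its support.

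Let $K$ be a large finite set of items that contains $j$ but not $i$. Whatever their arrival times, the items outside $K\cup\{i\}$ raise a threshold faced by $i$ by at most $\eta+\sum_{k\notin K\cup\{i\}}G_k(\eta)$, for any $\eta>0$. This can be made as small as we wish. Without those items, the threshold is continuous in the arrival times as long as their order is fixed.

Let $i$ arrive just after time $1-u$. If all of $K$ arrives shortly afterwards, the aware threshold is at most $y'$ plus an arbitrarily small error. It is therefore below $b$. It remains to find arrival times that put it above $b$.

If $u<1$, let all of $K$ arrive just before time $1$. Up to an arbitrarily small error, the threshold is at least $\varphi(u+\sigma)\ge y+w_0\sigma>v^*$.

If $u=1$, let $Z$ be the aware threshold at time $0$, with $i$ removed if $i$ is an item. Then $\E Z\ge\theta_i\ge b$, and we have just shown $\P[Z<b]>0$. Hence $\P[Z>b+\varepsilon]>0$ for some $\varepsilon>0$. Enlarge $K$ if necessary. There is then an open set of arrival times for $K$, bounded away from $0$, on which the threshold exceeds $b+\varepsilon/2$ for all sufficiently early arrivals of $i$.

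In both cases, Lemma~\ref{lem:confuse} applies with a small interval $Y$ around $b$.
\end{proof}

\subsection{Wrapping Up}

\begin{lemma}\label{lem:one}
No tight instance has the form described in Lemmas~\ref{lem:normal} and~\ref{lem:single}.
\end{lemma}

The proof is in Appendix~\ref{app:one}. Its idea is that moving a little of the stream's mass to a higher value, while reducing the dividend rate, lowers the ratio.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $\Gamma_U\le\Gamma_A$. If equality held, Lemma~\ref{lem:exist} would give a tight instance. Lemmas~\ref{lem:normal}, \ref{lem:single} and~\ref{lem:one} show that there is none.
\end{proof}

\section{Order Selection with Many Goods}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
A seller who chooses the order can draw it at random, so order selection is at least as good as an announced random order.

For the converse, take a market with $n$ buyers, order-aware value $A$ and prophet value $M$. We may assume that all values are at most some $b$. Indeed, replacing a valuation by zero whenever it exceeds $b$ does not increase $A$, and changes $M$ arbitrarily little for large $b$.

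For each permutation $\rho$ of $[n]$, make $N$ independent copies of the market in which buyer $i$ plays the role of buyer $\rho(i)$. Take the direct sum of all $N'=Nn!$ copies. Its prophet value is $N'M$. For every fixed order $\pi$ of the buyers, the optimal online values of the copies add up to $N'A$.

Consider any algorithm that chooses the order adaptively. Let $\mathrm{ALG}_\pi$ be the reward of the algorithm that uses the fixed order $\pi$, imitates the adaptive algorithm while their orders agree, and allocates nothing afterwards. On every realization, $\mathrm{ALG}\le\max_\pi\mathrm{ALG}_\pi$.

Fix $\pi$ and a copy. Let $V_\ell(R)$ be its optimal online value from step $\ell$ onwards, with unsold goods $R$. At step $\ell$, the reward plus the change in this value is at most
\[
\max_{S\subseteq R}\big\{v(S)+V_{\ell+1}(R\setminus S)\big\}-V_\ell(R),
\]
where $v$ is the arriving buyer's valuation in that copy. Given the past, these quantities have mean zero, are bounded by $nb$ in absolute value, and are independent across copies.

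Summing over steps and copies gives $\mathrm{ALG}_\pi\le N'A+Z_\pi$, where $\E Z_\pi^2\le n^3b^2N'$. Therefore
\[
\E[\mathrm{ALG}]\le N'A+n!\,b\sqrt{n^3N'} .
\]
As $N\to\infty$, the resulting upper bound on the ratio tends to $A/M$. This proves the first statement.

For additive buyers, run the optimal single-good rule on each good separately. This achieves $\Gamma_A$ with an announced random order and $\Gamma_U$ with an unannounced one, whatever the correlations among one buyer's values. Instances with one good show that both ratios are optimal.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:one}}\label{app:one}

Scale so that $w_0=1$. Let $X$ be the value of the item and $T$ its map. Let $v<v^*$ be the supremum of the stream's values, with $v=0$ if there are none.

On the event $X>v$, replace $X$ by its conditional mean. This preserves $\MAX$ and, by Jensen's inequality, does not increase $\AW$. The instance remains tight. Now $X=v+d$ with probability $p$, where $d,p>0$, and $X\le v$ otherwise.

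\subsection{Setting up}

Put $u_0=\psi(v)$. Since $G_0=1$ above $v$, we have $\varphi(u)=v+u-u_0$ for $u\ge u_0$. Lemma~\ref{lem:normal} gives $v+d\le\varphi(1)$. We may therefore write
\[
L:=1-u_0=d+h,\qquad h\ge0 .
\]
Define
\[
m(u)=\frac1{G_0(\varphi(u))}=\exp\Big(-\int_u^\infty\Lambda(\varphi(z))\,dz\Big),\qquad s(r)=\psi(T(\varphi(r)))-r,\qquad \sigma=s(0)>0 .
\]
The function $m$ is nondecreasing and log-concave, and it equals $1$ on $[u_0,\infty)$. The function $r+s(r)$ is nondecreasing. For $r\ge u_0$ we have $s(r)=p(u_0+d-r)^+$. Almost everywhere,
\begin{equation}\label{eq:sprime}
1+s'(r)=\P[X\le\varphi(r)]\,\frac{m(r+s(r))}{m(r)} .
\end{equation}

Suppose the item arrives when time $r$ remains. When time $u$ remains, the aware gambler's threshold and her probability of still being in the game are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 &\text{threshold}&\text{survival probability}\\ \hline
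u>r&\varphi(u+s(r))&m(u+s(r))\\
u<r&\varphi(u)&(1+s'(r))\,m(u)
\end{array}
\end{equation}
She accepts nothing with probability $m(0)\int_0^1(1+s'(r))\,dr=m(0)(1-\sigma)$. By Lemma~\ref{lem:reach},
\begin{equation}\label{eq:m0}
m(0)\ge1-\Gamma>1/4 .
\end{equation}

If $\sigma<u_0$, then $s(r)=\sigma$ for all $r\le u_0-\sigma$. To see this, suppose $s(r)\ne\sigma$ for some $r<u_0-\sigma$. Choose $u>r$ close to $u_0-\sigma$ so that $u+\sigma$ and $u+s(r)$ lie on opposite sides of $u_0$. At remaining time $u$, the threshold lies on opposite sides of $v$ according to whether the item arrives with remaining time near $0$ or near $r$. The stream has mass arbitrarily close to $v$, so Lemma~\ref{lem:confuse} contradicts tightness.

Whether or not $\sigma<u_0$, it follows that
\begin{equation}\label{eq:shift}
s(r)\ge\tilde s(r):=\min(\sigma,u_0-r)\quad(r\le u_0),\qquad m(u+s(r))=m(u+\sigma)\quad(r\le u).
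\end{equation}
Write $\rho(u)=m(u+\sigma)$.

\subsection{Optimality conditions}

We use perturbations $I_\varepsilon$ that change each $G_k$ by $O(\varepsilon)$, uniformly. Their thresholds differ from those of $I$ by $O(\varepsilon)$. In $I$, a value equals its threshold with probability zero, because $\varphi$ is strictly increasing. So the optimal stopping times converge in probability to $\tau$. By Lemma~\ref{lem:verify}, the derivative of $\AW$ at $\varepsilon=0^+$ is at most that of $\E D_\tau$. By tightness, it is at least $\Gamma$ times the derivative of $\MAX$.

Moving the atom $v+d$ in either direction, and changing $w_0$ in either direction, give respectively
\begin{equation}\label{eq:foc}
\int_0^{1-h}\rho(u)\,du=\Gamma,\qquad\E\tau=\Gamma .
\end{equation}

Next, fix $b>v$. Move rate $\varepsilon$ of the stream from values in $(v-\delta,v]$ to the value $b$, and reduce $w_0$ by $\varepsilon(b-v)$. If $v=0$, simply add the rate at $b$. As $\delta\to0$, the derivative of $G_0(x)$ tends to $-\min((x-v)^+,b-v)$. The derivative of $\MAX$ tends to $-\int_v^b(1-F)=-p\min(d,b-v)$. Letting $b\to\infty$, and separately $b\downarrow v$, yields
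\begin{equation}\label{eq:need}
Q:=\E\int_0^\tau(x_t-v)^+dt\le\Gamma pd,\qquad\mu:=\E\int_0^\tau\mathbf 1[x_t>v]\,dt\le\Gamma p .
\end{equation}

Put $\Delta=\int_0^{u_0}\tilde s(r)\,dr$. Integrate \eqref{eq:table} separately over $r\le u_0$, over $u_0<r<u_0+d$, and over $r\ge u_0+d$. Using \eqref{eq:shift} in the first range gives
\begin{align}
Q&\ge\frac{L^2}2+L\Delta+\frac12\int_0^{u_0}\tilde s(r)^2dr+p\Big(\frac{d^3}6+\frac{hd^2}2\Big),\label{eq:Q}\\
\mu&=L+\Delta-\frac{pd^2}2 .\label{eq:mu}
\end{align}
We now show that \eqref{eq:need} cannot hold.

\subsection{The case $\sigma\ge u_0$}

Here $\rho=1$, so \eqref{eq:foc} gives $h=1-\Gamma\ge0.2765$. Substituting $\tilde s(r)=u_0-r$ in \eqref{eq:Q} gives
\[
Q-\Gamma pd\ge\frac16+\frac{(d+h)^3}3+p\Big(\frac{d^3}6+\frac{hd^2}2-\Gamma d\Big).
\]
The right side is affine in $p$ and positive at $p=0$. For $p=1$, use the tangent-line bounds
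\[
\frac{(d+h)^3}3\ge0.5041(d+h)-0.2387,\qquad\frac{d^3}6\ge0.0903d-0.0256,\qquad\frac{d^2}2\ge0.47d-0.1105 .
\]
With $h\ge0.2765$, they show that the right side is at least $0.01+(0.724-\Gamma)d>0$. This contradicts \eqref{eq:need}.

\subsection{The case $\sigma<u_0$}

On $[0,u_0-\sigma]$ the function $s$ is constant, so \eqref{eq:sprime} gives $m(r)\le(1-p)m(r+\sigma)$. Let $n=\lfloor u_0/\sigma\rfloor\ge1$. By \eqref{eq:m0},
\[
(1-p)^n\ge m(0)\ge1-\Gamma>\frac14\ge\Big(\frac n{n+1}\Big)^{2n}.
\]
Hence $p\le\Gamma$ and $p\le(2n+1)/(n+1)^2$. Since $u_0/(n+1)<\sigma<u_0$,
\begin{equation}\label{eq:Delta}
\Delta=\sigma u_0-\frac{\sigma^2}2\ge\frac{2n+1}{2(n+1)^2}\,u_0^2\ge\frac p2(1-L)^2 .
\end{equation}

We also need a lower bound on $h$. For $u>r$, the survival probability is $\rho(u)$. For $u<r$, equations \eqref{eq:sprime} and \eqref{eq:shift} and the log-concavity of $m$ bound it by $\rho(u)\P[X\le\varphi(r)]$. So \eqref{eq:foc} gives
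\[
\Gamma=\E\tau\le\int_0^1\rho(u)\big(1-p(1-h-u)^+\big)\,du=\Gamma+h-p\int_0^{1-h}(1-h-u)\rho(u)\,du .
\]
As $0\le\rho\le1$ and $\int_0^{1-h}\rho=\Gamma$, the last integral is at least $\Gamma^2/2$. Therefore
\begin{equation}\label{eq:h}
\frac{p\Gamma^2}2\le h\le1-\Gamma .
\end{equation}

Suppose $L\le1/2$. Then \eqref{eq:Q} and \eqref{eq:Delta} give $Q\ge L^2/2+pL/8$. Using $d=L-h$, the bound \eqref{eq:h} and the AM--GM inequality,
\[
Q-\Gamma pd\ge\frac{L^2}2+\frac{\Gamma^3p^2}2-\Big(\Gamma-\frac18\Big)pL\ge pL\Big(\frac18-\Gamma(1-\sqrt\Gamma)\Big)>0 .
\]
The last inequality holds because $\Gamma(1-\sqrt\Gamma)$ is decreasing for $\Gamma\ge2/3$ and is below $0.123$ at $2/3$.

Suppose instead that $L>1/2$. Then \eqref{eq:mu} and \eqref{eq:Delta} give
\[
\frac\mu p\ge\frac Lp+\frac{(1-2L+h)(1-h)}2\ge\frac1{2p}+\frac{h(1-h)}2 ,
\]
since the middle expression is increasing in $L$. By \eqref{eq:h}, $h(1-h)/2\ge h/4\ge p/18$. The function $1/(2p)+p/18$ is decreasing on $(0,1]$, and $p\le0.7235$. Hence $\mu/p>0.73>\Gamma$.

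Both possibilities contradict \eqref{eq:need}, which proves the lemma. \qed

\end{document}
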